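\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the local semicircle law\\ for Gaussian $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the local semicircle law for Gaussian $\beta$-ensembles at the optimal level $n^{-1+\epsilon}$, for every $\beta>0$ and at every energy, from a single integration by parts. We test the loop equation against a power of the error $s-s_{sc}$ and take imaginary parts. The one quantity for which we have no good bound, $\Im s$, then appears on both sides and cancels. In the bulk, the result is due to Bourgade, Erd\H{o}s and Yau \cite{BEY} and to Sosoe and Wong \cite{SW}. Our argument simplifies the loop equation proof of Bourgade, Mody and Pain \cite{BMP} and its recent variants: it needs no stability analysis of the self-consistent equation and no comparison between moments of different orders.
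\end{abstract}

\section{Introduction}
The empirical measure of $n$ real numbers $x_1,\ldots,x_n$ and its Stieltjes transform are
\[
\mu_n=\frac1n\sum_{j=1}^n\delta_{x_j},\qquad s(z)=\int\frac{\mu_n(\dd x)}{x-z},\qquad z=E+i\eta,\quad \eta>0.
\]
The function $\pi^{-1}\Im s$ is $\mu_n$ smoothed by a Poisson kernel of width $\eta$, so it measures the density of points within distance about $\eta$ of $E$. For the suitably scaled eigenvalues of a Wigner matrix and for fixed $z$, $s(z)$ converges to the Stieltjes transform $s_{sc}(z)$ of
\[
\rho_{sc}(\dd x)=\frac2\pi\sqrt{1-x^2}\,\mathbf 1_{[-1,1]}(x)\,\dd x.
\]
A \emph{local} semicircle law lets $\eta$ shrink with $n$, almost to the spacing $1/n$ between eigenvalues. For Wigner matrices such laws go back to Erd\H{o}s, Schlein and Yau \cite{ESY}.

For $\beta$-ensembles, the local law was proved by Bourgade, Erd\H{o}s and Yau \cite{BEY} through a multiscale analysis. Sosoe and Wong \cite{SW} treated the Gaussian case by way of the tridiagonal model of Dumitriu and Edelman \cite{DE}. They reach the level $n^{-1/2+\epsilon}$ using Hermite asymptotics and a resolvent expansion, and then pass to $n^{-1+\epsilon}$ by induction. Huang and Landon \cite{HL} developed a dynamical approach, and a short argument for $\beta=1,2$ appears in \cite[Appendix C]{HK}.

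The simplest proofs we know of for general $\beta$ follow Bourgade, Mody and Pain \cite{BMP}, who combined the loop equations (see \cite{J}) with the recursive moment estimates of Lee and Schnelli \cite{LS}. Versions of their argument appear in \cite[Section 3.4]{BH}, \cite[Section 3.2]{DLP} and \cite[Section 5]{BSZ}. The one closest to our setting is the direct proof for the Gaussian ensemble given by Duan \cite[Lemma 2.1]{Du}. In our normalization, the method is to test the loop equation against $Y^{q-1}\overline Y^{\,q}$, where $Y=s^2+4zs+4$ is the defect in the equation satisfied by $s_{sc}$. Three more steps are then required:
\begin{enumerate}
\item a stability estimate, which bounds $|Y|$ from below in terms of $|s-s_{sc}|$ and $|z^2-1|$ when $z$ lies in a suitable region;
\item upper bounds, in terms of the same quantities, for $\Im s$ and for the factor $2s+4z$ that comes from differentiating $Y$;
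\item H\"older's or Young's inequality, to close a nonlinear inequality between moments.
\end{enumerate}
Our aim is to show that a different test function makes all three steps unnecessary. We prove the following statement, in the notation of Section \ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $\beta>0$, and let $s_{n,\beta}$ be the Stieltjes transform of the normalized Gaussian $\beta$-ensemble. For any $c,k,\epsilon>0$ there is a constant $C=C(\beta,c,k,\epsilon)$ such that, for all $n\ge1$ and all $z$ with $\Im z>n^{-1+\epsilon}$,
\[
\P\big(|s_{n,\beta}(z)-s_{sc}(z)|>c\big)\le Cn^{-k}.
\]
\end{theorem}

This contains the main theorem of \cite{SW}, in which $\beta\ge1$ and $z$ is confined to
\[
D_{\epsilon,\delta}=\{z:\ \Im z>n^{-1+\epsilon},\ |\Re z|<1-\delta,\ |z|\le10\}.
\]
The proof gives a rate of convergence, so we also recover the uniform version of the theorem and the rigidity corollary stated in \cite{SW}.

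\begin{corollary}\label{cor:main}
Let $\beta>0$ and $0<\epsilon,\delta<1$. Denote by $x_{(1)}\le\dots\le x_{(n)}$ the ordered points of the normalized ensemble, and define $\gamma_j\in[-1,1]$ by $\rho_{sc}((-\infty,\gamma_j])=j/n$. With overwhelming probability:
\begin{enumerate}
\item[(i)] $|s_{n,\beta}(z)-s_{sc}(z)|\le n^{-\epsilon/2}$ for all $z$ with $|\Re z|\le1$ and $\Im z>n^{-1+\epsilon}$;
\item[(ii)] $|x_{(j)}-\gamma_j|<n^{-1+\epsilon}$ for all $j\in[\delta n,(1-\delta)n]$.
\end{enumerate}
\end{corollary}

The idea is to write $Y=(s-s_{sc})(s+s_{sc}+4z)$ and to test against a function of the first factor alone. The main term of the loop equation becomes $|s-s_{sc}|^{2q}$ times the second factor, whose imaginary part exceeds $\Im s$. Each error term is at most $\Im s$ times a lower power of $|s-s_{sc}|$. The terms containing $\Im s$ can therefore be compared pointwise, inside the expectation.

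\begin{rmk}
The ingredients are not new. The loop equation and its use for high moments are taken from \cite{J,BMP}. Testing an integration by parts formula against a power of the variable to be bounded is a standard device of Stein's method \cite{Ch}. The factorization of $Y$, and the fact that its second factor dominates $\Im s$, have been used for Wigner matrices, for instance by G\"otze and Tikhomirov \cite{GT}. What we add is the cancellation described above, which we have not seen in earlier proofs for $\beta$-ensembles.
\end{rmk}

In Section \ref{sec:level} we state a moment estimate and deduce Theorem \ref{thm:main} from it. The estimate is proved in Section \ref{sec:moment}, which completes the proof of the theorem. Section \ref{sec:cor} concerns only Corollary \ref{cor:main}.

\section{Notation}\label{sec:notation}
\begin{defn}
For $\beta>0$, the \emph{Gaussian $\beta$-ensemble} is the law on $\R^n$ with density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp(-\frac\beta4\sum_j\lambda_j^2)$. The \emph{normalized} ensemble consists of the points $x_j=\lambda_j/(2\sqrt n)$, this being the scaling that corresponds to $\rho_{sc}$. Its density is
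\begin{equation}\label{eq:density}
p(x)=\frac1{Z_{n,\beta}}\prod_{i<j}|x_i-x_j|^\beta\exp\Big(-\beta n\sum_{j=1}^nx_j^2\Big).
\end{equation}
\end{defn}

\begin{defn}
For $z=E+i\eta$ with $\eta>0$, we write
\[
r_j=\frac1{x_j-z},\qquad s=s_{n,\beta}(z)=\frac1n\sum_{j=1}^nr_j,\qquad s_{sc}=s_{sc}(z)=\int\frac{\rho_{sc}(\dd x)}{x-z}.
\]
\end{defn}

Since $\Im r_j=\eta|r_j|^2$, we have
\begin{equation}\label{eq:ward}
|r_j|\le\frac1\eta,\qquad \frac\eta n\sum_{j=1}^n|r_j|^2=\Im s\le\frac1\eta.
\end{equation}
From the classical formula $s_{sc}=2(-z+\sqrt{z^2-1})$, the proof of Theorem \ref{thm:main} uses only that
\begin{equation}\label{eq:sc}
s_{sc}^2+4zs_{sc}+4=0,\qquad \Im s_{sc}\ge0.
\end{equation}

\begin{defn}
Events $\Omega_n$ hold \emph{with overwhelming probability} if $\P(\Omega_n^c)=O(n^{-k})$ for every $k>0$.
\end{defn}

We write $\partial_j=\partial/\partial x_j$. Constants $C$ never depend on $n$ or $z$.

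\section{Semicircle law at level $n^{-1+\epsilon}$}\label{sec:level}
All our results come from one inequality, valid in the whole upper half-plane.

\begin{proposition}\label{prop:moment}
Let $\beta>0$, let $n,q\ge1$ be integers, and put $K=|1-2/\beta|+2\sqrt{q/\beta}$. For every $z=E+i\eta$ with $\eta>0$,
\begin{equation}\label{eq:moment}
\E|s-s_{sc}|^{2q}\le\frac1{4\eta^2}\Big(\frac K{n\eta}\Big)^{2q}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\eta>n^{-1+\epsilon}$, Markov's inequality and \eqref{eq:moment} give
\begin{equation}\label{eq:markov}
\P(|s-s_{sc}|>c)\le(K/c)^{2q}\,n^{2-2q\epsilon}.
\end{equation}
Choose $q$ so that $2q\epsilon\ge k+2$.
\end{proof}

\section{Proof of the moment estimate}\label{sec:moment}
We begin with the loop equation, and include its derivation.

\begin{lemma}\label{lem:loop}
If $F:\R^n\to\mathbb C$ is $C^1$ and bounded, with bounded gradient, then
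\begin{equation}\label{eq:loop}
n^2\,\E\big[(s^2+4zs+4)F\big]=\E\Big[\Big(1-\frac2\beta\Big)F\sum_jr_j^2+\frac2\beta\sum_jr_j\,\partial_jF\Big].
\end{equation}
\end{lemma}

\begin{proof}
The singularities of $\partial_jp$ are of order $|x_j-x_i|^{\beta-1}$, hence integrable, and $p$ has Gaussian decay. So $p$ is absolutely continuous in $x_j$, $\partial_jp\in L^1(\R^n)$, and $\int\partial_j(r_jFp)\,\dd x=0$. Summing over $j$ and using $\partial_jr_j=-r_j^2$, we get
\[
\E\Big[\sum_jr_j\,\partial_jF-F\sum_jr_j^2+F\sum_jr_j\,\partial_j\log p\Big]=0.
\]
By \eqref{eq:density} and the identities $r_j-r_i=(x_i-x_j)r_ir_j$ and $x_jr_j=1+zr_j$,
\begin{align*}
\sum_jr_j\,\partial_j\log p&=\beta\sum_{i<j}\frac{r_j-r_i}{x_j-x_i}-2\beta n\sum_jx_jr_j\\
&=-\frac\beta2\Big(n^2s^2-\sum_jr_j^2\Big)-2\beta n^2(1+zs).
\end{align*}
Substituting and multiplying by $2/\beta$ gives \eqref{eq:loop}.
\end{proof}

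\begin{proof}[Proof of Proposition \ref{prop:moment}]
We apply Lemma \ref{lem:loop} with
\[
F=X^{q-1}\overline X^{\,q},\qquad X=n\eta\,(s-s_{sc}).
\]
By \eqref{eq:ward}, $X$ is bounded and $|\partial_jX|=\eta|r_j|^2\le|r_j|$. Hence
\[
|F|=|X|^{2q-1},\qquad |\partial_jF|\le2q\,|X|^{2q-2}|r_j|.
\]
Multiply \eqref{eq:loop} by $\eta/n$. By \eqref{eq:sc}, $s^2+4zs+4=(s-s_{sc})(s+s_{sc}+4z)$, so the left side becomes $\E[(s+s_{sc}+4z)|X|^{2q}]$. Take its imaginary part, and bound the right side in modulus using $\frac\eta n\sum_j|r_j|^2=\Im s$:
\begin{equation}\label{eq:key}
\E\big[(\Im s+\Im s_{sc}+4\eta)\,|X|^{2q}\big]\le\E\big[\Im s\cdot\varphi(|X|)\big],
\end{equation}
where
\[
\varphi(t)=\Big|1-\frac2\beta\Big|\,t^{2q-1}+\frac{4q}\beta\,t^{2q-2}.
\]
For $t\ge K$ we have $t\,(t-|1-2/\beta|)\ge4q/\beta$, that is, $\varphi(t)\le t^{2q}$. As $\varphi$ is nondecreasing, it follows that $\varphi(t)\le t^{2q}+K^{2q}$ for all $t\ge0$. Insert this in \eqref{eq:key} and cancel the finite term $\E[\Im s\,|X|^{2q}]$ from both sides. Since $\Im s_{sc}\ge0$, we are left with
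\[
4\eta\,\E|X|^{2q}\le K^{2q}\,\E\,\Im s\le K^{2q}/\eta,
\]
which is \eqref{eq:moment}.
\end{proof}

\begin{rmk}
The factor $\eta^{-2}$ in \eqref{eq:moment} is easily removed in the bulk. In fact $\varphi(t)\le t^{2q}+K^{2q}\mathbf 1_{\{t\le K\}}$, and $\Im s\le\Im s_{sc}+K/(n\eta)$ when $|X|\le K$. So \eqref{eq:key} also gives
\[
\E|s-s_{sc}|^{2q}\le\Big(1+\frac K{n\eta\,(\Im s_{sc}+4\eta)}\Big)\Big(\frac K{n\eta}\Big)^{2q}.
\]
On $D_{\epsilon,\delta}$, the quantity $n\eta(\Im s_{sc}+4\eta)$ is bounded below by a positive constant depending only on $\delta$. There we obtain the optimal bound $(Cq)^q(n\eta)^{-2q}$ of \cite[Remark 1.3]{BMP}, with $C=C(\beta,\delta)$. The bound of \cite{BMP} remains valid below the scale of the eigenvalue spacing, where ours is weaker. That range plays no part in the results above.
\end{rmk}

\section{From moments to eigenvalue locations}\label{sec:cor}
Throughout this section, $\nu=\mu_n-\rho_{sc}$, and $u=s-s_{sc}$ is its Stieltjes transform.

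\begin{proof}[Proof of Corollary \ref{cor:main}(i)]
We may assume $n\ge16$, so that $2/n\le n^{-\epsilon/2}/2$. For $\eta>n$ we have $|u|\le2/n$. On the rectangle $|E|\le1$, $n^{-1+\epsilon}<\eta\le n$, we have $|u'|\le2\eta^{-2}\le2n^2$. Choose an $n^{-3}$-net of this rectangle with $O(n^7)$ points. By \eqref{eq:markov} with $c=n^{-\epsilon/2}/2$, the bound $|u|\le n^{-\epsilon/2}/2$ holds on the entire net outside an event of probability $O(n^{9-q\epsilon})$. In that case $|u|\le n^{-\epsilon/2}/2+2/n\le n^{-\epsilon/2}$ on the rectangle. As $q$ is arbitrary, (i) follows.
\end{proof}

For (ii) we use a form of Pleijel's inequality \cite{P}.

\begin{lemma}\label{lem:count}
There is an absolute constant $C$ such that, for all $E\in\R$ and $\eta>0$,
\[
|\nu((-\infty,E])|\le C\eta\,\big(1+|u(E+i\eta)|\big)+\int_\eta^\infty|u(E+iy)|\,\dd y.
\]
\end{lemma}

\begin{proof}
Let $\operatorname{arccot}$ take values in $(0,\pi)$. For all real $t$,
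\[
\Big|\mathbf 1_{\{t\le0\}}-\frac1\pi\operatorname{arccot}t+\frac1\pi\,\frac t{1+t^2}\Big|\le\frac C{1+t^2},
\]
because the left side is bounded and is $O(|t|^{-3})$ at infinity. Put $t=(x-E)/\eta$ and integrate against $\nu$. We have $\int\frac t{1+t^2}\,\dd\nu=\eta\,\Re u(E+i\eta)$ and, since $\Im s_{sc}\le2$,
\[
\int\frac{\dd|\nu|}{1+t^2}\le\eta\,\Im(s+s_{sc})(E+i\eta)\le\eta\,\big(4+|u(E+i\eta)|\big).
\]
Finally, the function $y\mapsto\int\operatorname{arccot}\frac{x-E}y\,\nu(\dd x)$ has derivative $\Re u(E+iy)$ and tends to $\frac\pi2\nu(\R)=0$ as $y\to\infty$. Its value at $y=\eta$ is therefore at most $\int_\eta^\infty|u(E+iy)|\,\dd y$ in modulus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}(ii)]
By \eqref{eq:moment}, $\|u(E+iy)\|_{L^{2q}(\P)}\le Kn^{-1}y^{-1-1/q}$ for all $y>0$. Lemma \ref{lem:count} with $\eta=1/n$ and Minkowski's inequality then give
\[
\big\|n\,\nu((-\infty,E])\big\|_{L^{2q}(\P)}\le C_{\beta,q}\,n^{1/q}.
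\]
By Markov's inequality, $n|\nu((-\infty,E])|\le n^{\epsilon/2}$ outside an event of probability $O(n^{2-q\epsilon})$, uniformly in $E$. So with overwhelming probability this bound holds at all the points $E_j^\pm=\gamma_j\pm n^{-1+\epsilon}/2$, for $j\in[\delta n,(1-\delta)n]$.

These $\gamma_j$ lie in a compact subset of $(-1,1)$ depending only on $\delta$. For large $n$, the intervals $[E_j^-,\gamma_j]$ and $[\gamma_j,E_j^+]$ thus have $\rho_{sc}$-measure greater than $n^{-1+\epsilon/2}$. Consequently
\[
\#\{i:x_i\le E_j^-\}<j<\#\{i:x_i\le E_j^+\},
\]
and so $E_j^-<x_{(j)}\le E_j^+$.
\end{proof}

\end{document}
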